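\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{|\!|\!|}
\newcommand{\var}[3]{\tb #1\tb_{#2\text{-}\mathrm{var},#3}}
\newcommand{\nvar}[3]{\|#1\|_{#2\text{-}\mathrm{var},#3}}
\newcommand{\Cv}[1]{\cC^{#1\text{-}\mathrm{var}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of exponential stability for dissipative systems\\ with a H\"older noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duc, Hong and Cong on the exponential stability of nonautonomous dissipative Young equations, under a weaker criterion than theirs. An elementary inequality for Rayleigh quotients makes the unknown norm of the solution cancel, so that no angular equation, greedy times or Gronwall-type lemma is needed. The same estimate gives their one-point random attractor for multiplicative fractional Brownian noise.
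\end{abstract}

\textbf{Keywords}: Young integral, exponential stability, Rayleigh quotient, fractional Brownian motion, random attractor.

\section{Introduction}

We consider the nonautonomous equation
\begin{equation}\label{eq}
dx(t)=[A(t)x(t)+F(t,x(t))]\,dt+C(t)x(t)\,d\omega(t),\qquad x(0)=x_0\in\R^d,
\end{equation}
where $\omega$ is a scalar path of locally finite $p$-variation, $1<p<2$, and the last integral is that of Young \cite{young}. The main example is a sample path of a process which is H\"older continuous of order greater than $\frac12$. For $C=0$, the classical estimate of $\frac{d}{dt}\log\|x(t)\|$ shows that zero is exponentially stable when the dissipation of $A$ exceeds the Lipschitz constant of $F$ on average (see \cite{wazewski} for the linear case). Duc, Hong and Cong \cite[Theorem 3.4]{DHC} proved that stability persists under an explicit smallness condition on time averages of $C$ and $\omega$.

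The noise contributes to $\log\|x\|$ the Young integral of the Rayleigh quotient
\[
\psi(t)=\frac{\langle x(t),C(t)x(t)\rangle}{\|x(t)\|^2},
\]
and the difficulty is to bound the variation of $\psi$ independently of the solution. The proof in \cite{DHC} derives the nonlinear Young equation for $x/\|x\|$, estimates its solution on intervals where the noise is small, and passes to larger intervals by \cite[Proposition 5.10]{friz}.

Later works treat more general diffusion coefficients or rougher noises, for autonomous systems, and they keep this passage from small intervals to large ones. The angular equation is combined with greedy times in \cite{duc19}. The semigroup method of \cite{duchong} uses greedy times together with continuous and discrete Gronwall lemmas. In \cite{duc22,DHC24,ducjost} a Doss--Sussmann transformation is applied between consecutive stopping times. The rough Gronwall lemma \cite{DGHT} also rests on counting small intervals, even in its recently simplified proof \cite[Lemma 2.6]{NV}.

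We show that for \eqref{eq} this step can be left out. The equation gives at once, on every interval $[s,t]$, a bound of the form
\begin{equation}\label{idea}
\var{x}{q}{[s,t]}\le\eps(s,t)\big(\|x(s)\|+\var{x}{q}{[s,t]}\big),
\end{equation}
where $\eps(s,t)$ is explicit. To solve \eqref{idea} for the variation of $x$ one needs $\eps(s,t)<1$, and this is why small intervals appear. We do not solve it. The change of a Rayleigh quotient between $x(s)$ and $x(t)$ is bounded by a multiple of the \emph{ratio}
\[
\frac{\var{x}{q}{[s,t]}}{\|x(s)\|+\var{x}{q}{[s,t]}},
\]
and \eqref{idea} bounds this ratio by $\eps(s,t)$, whether or not $\eps(s,t)$ is small. The stability theorem (Theorem \ref{main}) then follows from the Young--Lo\`eve and H\"older inequalities. As an application we recover the second main result of \cite{DHC}, on random attractors (Theorem \ref{attractor}). No result of \cite{DHC} is used.

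The choice of $\log\|x\|$ as Lyapunov function and the averaging over unit intervals are taken from \cite{DHC}; for It\^o equations the formula for $\log\|x\|$ goes back to Khasminskii \cite{khasminskii}. Inequality \eqref{idea} is the usual starting point for a priori bounds, see for example \cite{CDH}. Our inequality for Rayleigh quotients is a relative of the Dunkl--Williams inequality \cite{DW}, and reflects the familiar fact that a local modulus of continuity of a bounded function yields a global one. The contribution of this note is its use with \eqref{idea}, for which we know no earlier reference.

\section{Preliminaries}

\subsection{Young integral}

Vectors carry the Euclidean norm and matrices the operator norm. For $r\ge1$ and a continuous path $y$ on $I=[a,b]$, put
\[
\var{y}{r}{I}:=\sup\Big(\sum_i\|y(t_{i+1})-y(t_i)\|^r\Big)^{1/r},\qquad
\nvar{y}{r}{I}:=\|y(a)\|+\var{y}{r}{I},
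\]
with the supremum over all finite partitions $(t_i)$ of $I$. The paths of finite norm form the Banach space $\Cv{r}(I)$. The supremum norm satisfies $\|y\|_{\infty,I}\le\nvar{y}{r}{I}$, and $\var{y}{r}{[s,t]}^r$ is superadditive in the interval $[s,t]$. We fix
\[
1<p<2,\qquad q\ge p,\qquad \frac1p+\frac1q>1,\qquad K:=\big(1-2^{1-\frac1p-\frac1q}\big)^{-1}>1 .
\]
For $y\in\Cv{q}(I)$ and scalar $\omega\in\Cv{p}(I)$, the integral $\int y\,d\omega$ exists as a limit of Riemann sums. For all $[s,t]\subset I$ it obeys the Young--Lo\`eve estimate \cite[Theorem 6.8]{friz}
\begin{equation}\label{YL}
\Big\|\int_s^t y\,d\omega-y(s)\big(\omega(t)-\omega(s)\big)\Big\|\le K\var{y}{q}{[s,t]}\var{\omega}{p}{[s,t]} .
\end{equation}

\subsection{Nonlinear Young differential equations}

As in \cite{DHC}, we assume that $A$ is continuous and that $C\in\Cv{q}(I)$ and $\omega\in\Cv{p}(I)$ for every compact interval $I$. The function $F$ is measurable and globally Lipschitz in $x$, locally uniformly in $t$, and $F(\cdot,0)$ is locally bounded. Solutions of \eqref{eq} are taken in $\Cv{q}$.

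Given $I=[a,b]$ and $L\ge0$, put
\[
c:=\nvar{C}{q}{I},\qquad \eps(s,t):=L(t-s)+3Kc\,\var{\omega}{p}{[s,t]}\quad\text{for }[s,t]\subset I .
\]
By Minkowski's inequality and superadditivity, every partition $(t_i)$ of $[s,t]$ satisfies
\begin{equation}\label{super}
\Big(\sum_i\eps(t_i,t_{i+1})^q\Big)^{1/q}\le\Big(\sum_i\eps(t_i,t_{i+1})^p\Big)^{1/p}\le\eps(s,t).
\end{equation}

\begin{lemma}\label{linear}
Let $x\in\Cv{q}(I)$, and let $g$ be measurable with $\|g(t)\|\le L\|x(t)\|$ on $I$. Then the path $z(t):=\int_a^tg\,dr+\int_a^tCx\,d\omega$ satisfies
\[
\var{z}{q}{[s,t]}\le\var{z}{p}{[s,t]}\le\eps(s,t)\,\nvar{x}{q}{[s,t]}\qquad\text{for all }[s,t]\subset I .
\]
\end{lemma}

\begin{proof}
Let $N:=\nvar{x}{q}{[s,t]}$. On $[s,t]$, the supremum and the $q$-variation of $x$ are at most $N$, and those of $C$ are at most $c$. Hence $Cx$ has supremum at most $cN$ and $q$-variation at most $2cN$ there. For $[u,v]\subset[s,t]$, estimate \eqref{YL} gives
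\[
\|z(v)-z(u)\|\le LN(v-u)+(1+2K)cN\var{\omega}{p}{[u,v]}\le N\eps(u,v).
\]
Now apply \eqref{super}.
\end{proof}

We recall two standard facts, with their reasons. First, \eqref{eq} has a unique global solution. Indeed, Lemma \ref{linear}, applied to the difference of two paths with $L$ the Lipschitz constant of the drift, shows that the Picard map is a contraction on $[s,t]$ if $\eps(s,t)<1$. This holds on all sufficiently short subintervals of $I$, because $\var{\omega}{p}{[s,t]}$ is continuous in $(s,t)$ \cite[Proposition 5.8]{friz}.

Second, the ordinary chain rule holds. Suppose that $x\in\Cv{q}(I)$ satisfies
\begin{equation}\label{geq}
dx=g\,dt+Cx\,d\omega,\qquad \|g(t)\|\le L\|x(t)\|\quad\text{on }I,
\end{equation}
with $g$ measurable, and that $x$ has no zero in $[a,\tau]$. Then
\begin{equation}\label{chain}
\log\frac{\|x(\tau)\|}{\|x(a)\|}=\int_a^\tau\frac{\langle x,g\rangle}{\|x\|^2}\,dt+\int_a^\tau\frac{\langle x,Cx\rangle}{\|x\|^2}\,d\omega .
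\end{equation}
To check this, note that $x\in\Cv{p}(I)$ by Lemma \ref{linear}. By Taylor's formula and \eqref{YL}, the increment of $\log\|x\|$ over a short interval $[u,v]$ is
\[
\Big\langle\frac{x(u)}{\|x(u)\|^2},\int_u^vg\,dt+C(u)x(u)\big(\omega(v)-\omega(u)\big)\Big\rangle
\]
up to an error $O\big(\var{x}{p}{[u,v]}^2+\var{Cx}{q}{[u,v]}\var{\omega}{p}{[u,v]}\big)$. Since $p<2$ and $\frac1p+\frac1q>1$, the sum of these errors over a partition tends to zero with the mesh.

\section{Exponential stability of nonlinear Young differential equations}

\begin{definition}
Suppose that $F(\cdot,0)=0$. The zero solution of \eqref{eq} is \emph{stable} if $\sup_{t\ge0}\|x(t)\|\to0$ as $x_0\to0$. It is \emph{exponentially stable} if, in addition, $\limsup_{t\to\infty}\frac1t\log\|x(t)\|<0$ for all $x_0$ in a neighbourhood of zero.
\end{definition}

Write $\Delta_k:=[k,k+1]$. For a nonnegative sequence $(u_k)$ let
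\[
M_r(u_k):=\limsup_{m\to\infty}\Big(\frac1{m+1}\sum_{k=0}^mu_k^r\Big)^{1/r},
\]
which is nondecreasing in $r$. The hypotheses are those of \cite{DHC}.

\medskip
\noindent$(\mathbf H_1)$ For a measurable $h:\R^+\to\R^+$, we have $\langle x,A(t)x\rangle\le-h(t)\|x\|^2$ for all $t$ and $x$.

\smallskip
\noindent$(\mathbf H_2)$ For a continuous $f:\R^+\to\R^+$, we have $\|F(t,x)-F(t,y)\|\le f(t)\|x-y\|$ and $F(t,0)=0$ for all $t,x,y$.

\smallskip
\noindent$(\mathbf H_3)$ With
\[
L_k:=\|A\|_{\infty,\Delta_k}+\|f\|_{\infty,\Delta_k},\qquad c_k:=\nvar{C}{q}{\Delta_k},\qquad w_k:=\var{\omega}{p}{\Delta_k}
\]
and $\Gamma(\omega,r):=M_r(w_k)$, the numbers $\hat A:=M_{4p}(L_k)$, $\hat C:=M_{2p+2}(c_k)$ and $\Gamma(\omega,2p+2)$ are finite.

\medskip
For a matrix $B$ and a vector $u\ne0$, let $R_B(u):=\langle u,Bu\rangle/\|u\|^2$. It is linear in $B$, and $|R_B(u)|\le\|B\|$.

\begin{lemma}\label{rayleigh}
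If $u,v\ne0$ and $\|u-v\|\le V$, then
\[
|R_B(u)-R_B(v)|\le4\|B\|\,\frac{V}{\|u\|+V}.
\]
\end{lemma}

\begin{proof}
Let $\delta$ denote the left-hand side. We have
\[
R_B(u)-R_B(v)=\Big\langle\frac{u}{\|u\|^2},B(u-v)\Big\rangle+\Big\langle\frac{u}{\|u\|^2}-\frac{v}{\|v\|^2},Bv\Big\rangle,
\qquad
\Big\|\frac{u}{\|u\|^2}-\frac{v}{\|v\|^2}\Big\|=\frac{\|u-v\|}{\|u\|\,\|v\|},
\]
where the second identity is checked by squaring. Thus $\delta\|u\|\le2\|B\|V$. Since $\delta\le2\|B\|$, also $\delta V\le2\|B\|V$. Add the two inequalities.
\end{proof}

The next lemma bounds the effect of the noise on one interval, with no smallness assumption. Put
\[
\kappa(L,\sigma):=K\sigma(1+4L+12K\sigma).
\]

\begin{lemma}\label{key}
Let $x\in\Cv{q}(I)$ satisfy \eqref{geq} on $I=[a,b]$, where $b-a\le1$ and $x(a)\neq0$. Put $\sigma:=\nvar{C}{q}{I}\var{\omega}{p}{I}$. Then $x$ has no zero in $I$, and
\begin{equation}\label{keyest}
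\Big|\log\frac{\|x(\tau)\|}{\|x(a)\|}-\int_a^\tau\frac{\langle x,g\rangle}{\|x\|^2}\,dt\Big|\le\kappa(L,\sigma)\qquad\text{for all }\tau\in I .
\end{equation}
\end{lemma}

\begin{proof}
Take $\tau\in I$ such that $x$ has no zero in $[a,\tau]$, and let $\psi(t):=R_{C(t)}(x(t))$. For $[s,t]\subset[a,\tau]$, apply Lemma \ref{rayleigh} with $B=C(s)$, $u=x(s)$, $v=x(t)$ and $V=\var{x}{q}{[s,t]}$, and then Lemma \ref{linear}, in which $z=x-x(a)$. This gives
\[
|\psi(t)-\psi(s)|\le\|C(t)-C(s)\|+4c\,\frac{\var{x}{q}{[s,t]}}{\nvar{x}{q}{[s,t]}}\le\|C(t)-C(s)\|+4c\,\eps(s,t).
\]
Since $\eps(a,\tau)\le L+3K\sigma$, Minkowski's inequality and \eqref{super} yield
\[
\var{\psi}{q}{[a,\tau]}\le\var{C}{q}{I}+4c(L+3K\sigma).
\]
As $|\psi(a)|\le\|C(a)\|$ and $K>1$, it follows from \eqref{YL} that
\[
\Big|\int_a^\tau\psi\,d\omega\Big|\le K\var{\omega}{p}{I}\Big(\|C(a)\|+\var{C}{q}{I}+4c(L+3K\sigma)\Big)=\kappa(L,\sigma).
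\]
By \eqref{chain}, this is \eqref{keyest} for our $\tau$. In particular $\|x(\tau)\|\ge\|x(a)\|e^{-L-\kappa(L,\sigma)}$ for every such $\tau$. By continuity $x$ cannot have a first zero, so every $\tau\in I$ is admissible.
\end{proof}

We can now prove the main result. Its first assertion is \cite[Theorem 3.4]{DHC}.

\begin{theorem}\label{main}
Assume $(\mathbf H_1)$--$(\mathbf H_3)$ and
\[
\liminf_{t\to\infty}\frac1t\int_0^t[h(s)-f(s)]\,ds\ge h_0>0 .
\]
Put $\hat G:=\max\{8\hat A,\,16K\hat C,\,8^p\hat A^p,\,16^pK^p\hat C^p\}$. If
\begin{equation}\label{old}
h_0>K(1+4\hat G)\,\hat C\,\big[\Gamma(\omega,2)+\Gamma(\omega,4)^2+\Gamma(\omega,2p+2)^{p+1}\big],
\end{equation}
then the zero solution of \eqref{eq} is exponentially stable. The weaker condition
\begin{equation}\label{new}
h_0>\gamma:=K\hat C\,\big[(1+4\hat A)\,\Gamma(\omega,2)+12K\hat C\,\Gamma(\omega,4)^2\big]
\end{equation}
already suffices: under \eqref{new}, for each $0<\mu<h_0-\gamma$ there is a constant $D$ such that
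\begin{equation}\label{decay}
\|x(t)\|\le De^{-\mu t}\|x_0\|\qquad\text{for all }t\ge0,\ x_0\in\R^d .
\end{equation}
\end{theorem}

\begin{proof}
Both $1+4\hat A$ and $12K\hat C$ are at most $1+4\hat G$, so \eqref{old} implies \eqref{new}. Clearly \eqref{decay} implies exponential stability. To prove \eqref{decay}, we sum \eqref{keyest} over unit intervals in Step 1 and average in Step 2. By uniqueness we may assume $x_0\ne0$.

\medskip
\textbf{Step 1.} The drift $g(t)=A(t)x(t)+F(t,x(t))$ satisfies $\langle x,g\rangle\le-(h-f)\|x\|^2$, and $\|g\|\le L_k\|x\|$ on $\Delta_k$. Applying Lemma \ref{key} successively on $\Delta_0,\Delta_1,\dots$, we obtain
\[
\log\frac{\|x(t)\|}{\|x_0\|}\le\Lambda(t):=-\int_0^t[h(s)-f(s)]\,ds+K\sum_{k=0}^{\lfloor t\rfloor}\big(c_kw_k+4L_kc_kw_k+12Kc_k^2w_k^2\big).
\]

\textbf{Step 2.} H\"older's inequality gives
\begin{align*}
M_1(c_kw_k)&\le M_4(c_k)M_2(w_k)\le\hat C\,\Gamma(\omega,2),\\
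M_1(L_kc_kw_k)&\le M_4(L_k)M_4(c_k)M_2(w_k)\le\hat A\hat C\,\Gamma(\omega,2),\\
M_1(c_k^2w_k^2)&\le M_4(c_k)^2M_4(w_k)^2\le\hat C^2\,\Gamma(\omega,4)^2 .
\end{align*}
Hence $\limsup_{t\to\infty}\Lambda(t)/t\le-h_0+\gamma<-\mu$. The function $\Lambda$ is locally bounded and does not depend on $x_0$. So \eqref{decay} holds with $D:=\sup_{t\ge0}e^{\Lambda(t)+\mu t}<\infty$.
\end{proof}

\begin{remark}
(i) The proof uses only means of order at most four. The second assertion of Theorem \ref{main} therefore remains true if $\hat A$ and $\hat C$ are replaced by $M_4(L_k)$ and $M_4(c_k)$, and $(\mathbf H_3)$ by the finiteness of these two numbers and of $\Gamma(\omega,4)$.

(ii) The $p$-th powers in $\hat G$ and the term $\Gamma(\omega,2p+2)^{p+1}$ in \eqref{old} arise in \cite{DHC} from the passage from small intervals to unit intervals. They are absent from \eqref{new} because that step is not taken.
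\end{remark}

\section{Applications: Existence of random attractors}

Let $B^H$ be a scalar two-sided fractional Brownian motion with $H\in(\frac12,1)$, and consider
\begin{equation}\label{fsde}
dx(t)=[Ax(t)+f(x(t))]\,dt+Cx(t)\,dB^H(t).
\end{equation}
Here $A$ and $C$ are constant matrices with $\langle x,Ax\rangle\le-h_A\|x\|^2$, and $f$ now denotes a map $\R^d\to\R^d$ with Lipschitz constant $c_f$. We allow $f(0)\ne0$.

Fix $p=q\in(1/H,2)$. We work on the canonical probability space of $B^H$, restricted to paths of locally finite $p$-variation. The shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ form an ergodic measure-preserving flow \cite{GASch}. The variable $w(\omega):=\var{\omega}{p}{[-1,1]}$ has finite moments of all orders by Kolmogorov's criterion \cite[Appendix A]{friz}. The solution maps of \eqref{fsde} form a continuous random dynamical system $\varphi$ \cite{arnold,CDH}, so that
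\[
\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\circ\varphi(s,\omega),\qquad s,t\in\R .
\]
Thus $\varphi(t,\theta_{-t}\omega)u$ is the value at time $0$ of the solution driven by $\omega$ which equals $u$ at time $-t$.

A random variable $\rho>0$ is \emph{tempered} if $\log\rho(\theta_t\omega)=o(|t|)$ almost surely as $t\to\pm\infty$. A random set is tempered if it lies in a ball about zero with tempered radius. A \emph{random pullback attractor} is a tempered compact random set $\mathcal A$ with $\varphi(t,\omega)\mathcal A(\omega)=\mathcal A(\theta_t\omega)$ such that, for every tempered random set $S$, the Hausdorff semidistance from $\varphi(t,\theta_{-t}\omega)S(\theta_{-t}\omega)$ to $\mathcal A(\omega)$ tends to zero almost surely as $t\to\infty$.

The following is \cite[Theorem 4.4]{DHC}, with an explicit rate.

\begin{theorem}\label{attractor}
Let $h_A>c_f$. There is $\epsilon>0$ such that $\|C\|<\epsilon$ implies
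\[
\lambda:=h_A-c_f-E\,\kappa\big(\|A\|+c_f,\|C\|w\big)>0 .
\]
Whenever $\lambda>0$, system \eqref{fsde} has a random pullback attractor $\{a(\omega)\}$ consisting of one point, and every tempered random set $S$ satisfies, almost surely,
\begin{equation}\label{rate}
\limsup_{t\to\infty}\frac1t\log\sup_{u\in S(\theta_{-t}\omega)}\|\varphi(t,\theta_{-t}\omega)u-a(\omega)\|\le-\lambda .
\end{equation}
\end{theorem}

\begin{proof}
The first assertion holds because $Ew^2<\infty$. In Step 1 we draw two estimates from Lemma \ref{key}. Step 2 is the usual construction of a random fixed point by backward iteration (compare \cite{schmalfuss}), and Step 3 obtains temperedness by a standard argument of ergodic theory.

\medskip
\textbf{Step 1.} Let $L:=\|A\|+c_f$ and $L':=L+\|f(0)\|$. For $k\in\Z$ define the integrable random variables
\[
\xi_k:=\int_{\Delta_k}\kappa\big(L,\|C\|w(\theta_s\omega)\big)\,ds,\qquad
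\eta_k:=L'+\int_{\Delta_k}\kappa\big(L',\|C\|w(\theta_s\omega)\big)\,ds .
\]
We have $\var{\omega}{p}{\Delta_k}\le w(\theta_s\omega)$ for all $s\in\Delta_k$. So on any subinterval of $\Delta_k$, the number $\sigma$ of Lemma \ref{key} satisfies $\kappa(L,\sigma)\le\xi_k$ and $L'+\kappa(L',\sigma)\le\eta_k$. By Birkhoff's theorem for the flow $\theta$, almost surely
\[
\frac1n\sum_{k=1}^n\xi_{-k}\to E\,\kappa(L,\|C\|w)\quad(n\to\infty),\qquad \eta_k=o(|k|)\quad(k\to\pm\infty).
\]

The difference $y$ of two solutions satisfies \eqref{geq} with a drift $g$ such that $\|g\|\le L\|y\|$ and $\langle y,g\rangle\le-(h_A-c_f)\|y\|^2$. Lemma \ref{key} on the intervals $[-t,0]\cap\Delta_{-k}$ gives
\begin{equation}\label{contract}
\begin{split}
\|\varphi(t,\theta_{-t}\omega)u-\varphi(t,\theta_{-t}\omega)v\|
&\le\exp\Big\{-(h_A-c_f)t+\sum_{k=1}^{\lceil t\rceil}\xi_{-k}\Big\}\|u-v\|\\
&=e^{-\lambda t+o(t)}\|u-v\|,
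\end{split}
\end{equation}
where $o(t)$ does not depend on $u,v$.

Next, if $x$ is a solution, then $(x,1)\in\R^{d+1}$ satisfies \eqref{geq} with the drift $(Ax+f(x),0)$, the constant $L'$ and the matrix $\operatorname{diag}(C,0)$. With $\ell(u):=\frac12\log(1+\|u\|^2)$, Lemma \ref{key} gives
\begin{equation}\label{growth}
|\ell(x(t))-\ell(x(s))|\le\eta_k\qquad\text{for }s,t\in\Delta_k .
\end{equation}

\textbf{Step 2.} Let $a_t(\omega):=\varphi(t,\theta_{-t}\omega)0$. For $t\in\Delta_n$, $n\ge0$, we have $a_t(\omega)=\varphi(n,\theta_{-n}\omega)u$ with $u=\varphi(t-n,\theta_{-t}\omega)0$. By \eqref{growth}, $\|u\|\le e^{\ell(u)}\le e^{\eta_{-n-1}}=e^{o(n)}$. So \eqref{contract} yields
\[
\sup_{t\in\Delta_n}\|a_t(\omega)-a_n(\omega)\|\le e^{-\lambda n+o(n)} .
\]
These bounds are summable, hence $a(\omega):=\lim_{t\to\infty}a_t(\omega)$ exists almost surely. Letting $t\to\infty$ in $\varphi(s,\omega)a_t(\omega)=a_{t+s}(\theta_s\omega)$ shows that the set of convergence is $\theta$-invariant, and that on it $\varphi(s,\omega)a(\omega)=a(\theta_s\omega)$ for all $s\in\R$.

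\medskip
\textbf{Step 3.} By Step 2, $t\mapsto a(\theta_t\omega)$ is a solution. By \eqref{growth}, the stationary sequence $X_n:=\ell(a(\theta_n\omega))$ has integrable increments. Birkhoff's theorem, applied to these increments, shows that $X_n/n$ converges almost surely as $n\to\infty$ and as $n\to-\infty$. The $X_n$ are finite and identically distributed, so $X_n/n\to0$ in probability, and both limits are zero. Using \eqref{growth} between integers, we get $\ell(a(\theta_t\omega))=o(|t|)$. Thus $e^{\ell(a)}\ge\|a\|$ is tempered. Finally, \eqref{contract} with $u\in S(\theta_{-t}\omega)$ and $v=a(\theta_{-t}\omega)$ gives \eqref{rate}, because $\|u-v\|\le e^{o(t)}$ uniformly in such $u$.
\end{proof}

\end{document}
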